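\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\title{SPHERE THEOREMS FOR MANIFOLDS WITH CURVATURE PINCHED IN THE
MEAN\footnote{2020 Mathematics Subject Classification. 53C20; 53C22; 53C23.
\newline\indent Keywords: Sphere theorem, scalar curvature, integral curvature
bounds, volume comparison, Morse index.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
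Let $M^n$ be a compact simply connected manifold with sectional curvature
$K\ge1$. We prove sphere theorems in which the curvature is bounded from above
only on average, with no assumption on the volume or the injectivity radius. If
the mean value of the normalized scalar curvature is at most $1+\theta_n/n$,
where $\theta_n$ is explicit and tends to $2$, then $M$ is homeomorphic to $S^n$.
This is an integral answer to Yau's question on scalar curvature pinching, with
a margin of the optimal order in $n$. It comes with a lower bound for the volume
in terms of the mean scalar curvature. We also prove the quarter-pinched
differentiable sphere theorem under an $L^1$ upper bound: if $\Lambda<4$ and the
mean value of $(K_{\max}-\Lambda)_+$ is small, then $M$ is diffeomorphic to $S^n$.
For the Ricci curvature we obtain a topological version whose smallness
constant is independent of the dimension. The complex projective spaces show
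that the curvature thresholds in the last two results are optimal.
\end{abstract}

\section{Introduction}
The pinching problem asks which curvature bounds force a manifold to be a
sphere. After the work of Rauch \cite{Rauch}, Berger \cite{Berger} and
Klingenberg \cite{Kl} found the optimal constant for the topological problem, and
Brendle and Schoen \cite{BS} settled the differentiable one. We shall use the
following two results. The case $n=3$ of the first is due to Hamilton \cite{Ha}.

\begin{known}[\cite{BS}]\label{A}
A compact simply connected Riemannian manifold $M^n$, $n\ge3$, with $1\le K<4$
is diffeomorphic to $S^n$.
\end{known}

\begin{known}[\cite{GS}]\label{B}
A compact Riemannian manifold $M^n$ with $K\ge1$ and $\diam M>\pi/2$ is
homeomorphic to $S^n$.
\end{known}

Let $K_{\min}(x)$ and $K_{\max}(x)$ be the extreme sectional curvatures at $x$,
and let $R_0$ be the scalar curvature divided by $n(n-1)$. Yau
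\cite[Problem 12]{Yau} asked whether a sphere theorem remains true when $R_0$
takes the place of $K_{\max}$. In the formulation of Gu and Xu \cite{GX}, the
conjectured condition is $K_{\min}>\frac{n-1}{n+2}R_0$. They proved the next
theorem with $6$ in place of $12$. Li \cite{Li} reached $12$ for the topological
conclusion, and Ge \cite{Ge} for the differentiable one.

\begin{known}[\cite{GX,Li,Ge}]\label{C}
A compact Riemannian manifold $M^n$, $n\ge4$, with
$K_{\min}>\frac{n(n-1)}{n^2-n+12}R_0$ at every point is diffeomorphic to a
spherical space form.
\end{known}

At the conjectured constant, Li, Matinpour and Petersen determined the real
cohomology.

\begin{known}[\cite{LMP}]\label{D}
If $M^n$, $n\ge4$, is compact and $K_{\min}>\frac{n-1}{n+2}R_0$ at every point,
then $H^j(M;\mathbb R)=0$ for $0<j<n$.
\end{known}

Suppose that $K\ge1$. The conjecture allows $R_0-1$ to be almost $3/(n-1)$,
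while Theorem~\ref{C} allows only $12/(n(n-1))$. Beyond the latter value the
isotropic curvature can be negative \cite{Ge}, and the Bochner method behind
Theorem~\ref{D} does not detect torsion. Both theorems bound $R_0$ at every point.

We show that a margin of order $1/n$ gives a sphere, and that only the mean
value of $R_0$ has to be bounded. Throughout the paper manifolds are connected,
$n\ge3$, $\omega_n=\vol(S^n)$, and $\fint$ denotes a mean value. Put
$$\overline R_0=\fint_MR_0,\qquad w_n=\int_0^{\pi/2}\sin^nt\,dt\le\sqrt{\frac{\pi}{2n}}.$$
The following two theorems are proved in Section 3.

\begin{theorem}\label{scalar}
Let $M^n$ be a compact simply connected Riemannian manifold with $K\ge1$. If
$$\overline R_0\le1+\frac{2}{n(1+w_n)},$$
then $\diam M>\pi/2$, and $M$ is homeomorphic to $S^n$.
\end{theorem}

\begin{theorem}\label{volume}
Let $M^n$ be a compact simply connected Riemannian manifold with $K\ge1$. Then
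$$\vol(M)\ge\Big(1-\frac n2(\overline R_0-1)\Big)\omega_n,$$
with equality only for the unit sphere. If $\overline R_0\le1+\frac2n$, then
$\pi_2(M)=0$.
\end{theorem}

\begin{remark}
The margin in Theorem~\ref{scalar} exceeds that of Theorem~\ref{C} for $n\ge10$.
Its order is optimal, since $\mathbb CP^{n/2}$ has $K\ge1$ and
$R_0=1+\frac3{n-1}$. Round spheres of radius close to $1$ show that the
coefficient $n/2$ in Theorem~\ref{volume} cannot be decreased. We do not prove
Yau's conjecture itself. Our margin is asymptotically two thirds of the
conjectured one, and our lower curvature bound is a constant.
\end{remark}

If the curvature is required to exceed a given level only by a small amount in
$L^1$, we reach the optimal levels in every dimension. Write $x_+=\max\{x,0\}$,
and let $UM$ be the unit tangent bundle with its Liouville measure. In Sections
4 and 5 we prove the following.

\begin{theorem}\label{quarter}
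For every $n\ge3$ and $\Lambda\in[1,4)$ there is $\varepsilon(n,\Lambda)>0$ with
the following property. If $M^n$ is a compact simply connected Riemannian
manifold with
$$K\ge1,\qquad\fint_M(K_{\max}-\Lambda)_+<\varepsilon(n,\Lambda),$$
then $M$ is diffeomorphic to $S^n$.
\end{theorem}

\begin{theorem}\label{ricci}
For every $b\in(0,3)$ there is $\varepsilon(b)>0$, independent of the dimension,
with the following property. If $M^n$, $n\ge3$, is a compact simply connected
Riemannian manifold with
$$K\ge1,\qquad\fint_{UM}\big(Ric(v)-(n-1)-b\big)_+<\varepsilon(b),$$
then $M$ is homeomorphic to $S^n$.
\end{theorem}

\begin{remark}
On $\mathbb CP^{n/2}$ one has $K_{\max}=4$ and $Ric=n+2$, so neither $\Lambda=4$
nor $b=3$ can be allowed. A pointwise lower bound cannot be dispensed with
either. Indeed, a connected sum with a copy of any compact manifold at scale $r$
changes the integral of the norm of the curvature by $O(r^{n-2})$. The usual
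comparison theory for integral curvature bounds \cite{PSW,PW} works with exponents
$p>n/2$. Our hypotheses do not bound even the $L^{n/2}$ norm of the curvature;
see Example~\ref{spindle}.
\end{remark}

The proofs count geodesics. Since $M$ is simply connected, the geodesics of
index zero between two points must be joined to each other through geodesics of
index one. We show that the Jacobian of the exponential map along a geodesic of
index one is bounded \emph{linearly} by the curvature along it. This linearity
is what allows an $L^1$ hypothesis. Several ingredients are classical. Berger
and Bott \cite{BB} combined Morse theory with the area formula to count
geodesics. Averaging over the geodesic flow goes back to Green \cite{Green}; see
also Kwong \cite{Kwong}, and Hu \cite{Hu} for a comparison between scalar
curvature integrals and the volume deficit of balls. Section 4 adapts
Klingenberg's long homotopy argument \cite{Kl}, using homotopies of bounded
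length as in Gromov \cite{Gromov}.

\section{Notation and lemmas}
From now on $M^n$ is compact and $K\ge1$. For $v\in U_pM$ let
$\gamma_v(s)=\exp_p(sv)$. Let $R_v(s)$ be the matrix of
$R(\cdot,\dot\gamma_v)\dot\gamma_v$ in a parallel orthonormal frame of
$\dot\gamma_v^\perp$, and put $A_v(s)=R_v(s)-I\ge0$.

For any continuous family $A(s)$, $0\le s\le\pi$, of nonnegative symmetric
$(n-1)\times(n-1)$ matrices, let $J_A$ be the solution of
$$J_A''+(I+A)J_A=0,\qquad J_A(0)=0,\quad J_A'(0)=I.$$
Let $\iota_A(t)$ be the index of the form
$\int_0^t(|X'|^2-|X|^2-\langle AX,X\rangle)\,ds$ on $H_0^1([0,t],\mathbb R^{n-1})$.
We set
$$D_A(t)=\begin{cases}\det J_A(t)&\text{if }\iota_A(t)\le1,\\
0&\text{if }\iota_A(t)\ge2.\end{cases}$$
For $A=A_v$ we write $J_v$, $\iota_v$ and $D_v$. Thus $\iota_v(t)$ is the Morse
index of $\gamma_v|_{[0,t]}$.

\begin{lemma}\label{det}
Let $0<t<\pi$. If $\det J_A(t)\ne0$, its sign is $(-1)^{\iota_A(t)}$. For every
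continuous family $B$ with $0\le B\le A$,
\begin{equation}\label{key}
D_A(t)\ge D_B(t)-\sin^{n-2}t\int_0^t\sin s\,\sin(t-s)\,\tr(A-B)(s)\,ds.
\end{equation}
The inequality is strict if $B=0$ and $A\not\equiv0$ on $[0,t]$.
\end{lemma}

\begin{proof}
Since $t<\pi$, the form $\int_0^t(|X'|^2-|X|^2)$ is a Hilbert norm squared on
$H_0^1$. Let $\mathcal K_A\ge0$ be the operator representing
$\int_0^t\langle AX,X\rangle$ in this norm. The Dirichlet Green function of
$-d^2/ds^2-1$ has diagonal $G(s)=\sin s\,\sin(t-s)/\sin t$. By Parseval's identity,
an orthonormal basis $\{X_j\}$ satisfies $\sum_jX_j(s)X_j(s)^T=G(s)I$. Hence
\begin{equation}\label{trace}
\tr\mathcal K_A=\int_0^tG(s)\tr A(s)\,ds.
\end{equation}
Let $\kappa_1\ge\kappa_2\ge\cdots\ge0$ be the eigenvalues of $\mathcal K_A$. Then
$\iota_A(t)$ is the number of $\kappa_i>1$. We claim that
\begin{equation}\label{product}
\det J_A(t)=\sin^{n-1}t\prod_i(1-\kappa_i).
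\end{equation}
This is a matrix form of the Jost--Pais formula \cite{JP}, and we include its
proof. The function $F(z)=\det J_{zA}(t)$ is entire of order at most $1/2$. The
map $\xi\mapsto J_{zA}\xi$ identifies $\ker J_{zA}(t)$ with $\ker(1-z\mathcal K_A)$.
So the zeros of $F$ are the numbers $1/\kappa_i$. At such a zero write $J=J_{zA}$.
Since $J^TJ'$ is symmetric, $J'(t)$ maps $\ker J(t)$ isomorphically onto
$(\operatorname{im}J(t))^\perp$. For $\xi,\eta\in\ker J(t)$, differentiation of the
equation in $z$ and integration by parts give
$$\langle\partial_zJ(t)\xi,J'(t)\eta\rangle=\int_0^t\langle AJ\xi,J\eta\rangle\,ds,$$
which is positive definite. Thus $\partial_zJ(t)$ induces an isomorphism from the
kernel of $J(t)$ to its cokernel, and the order of the zero is $\dim\ker J(t)$.
Hadamard's factorization theorem gives $F(z)=F(0)\prod(1-z\kappa_i)$. This
proves \eqref{product} and the assertion on the sign.

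By \eqref{product},
$$D_A(t)=\sin^{n-1}t\cdot P(\kappa),\qquad
P(\kappa)=(1-\kappa_1)\prod_{i\ge2}(1-\kappa_i)_+.$$
Regard $P$ as a continuous function on all nonnegative sequences in $\ell^1$. If
one coordinate is increased by $h$, the corresponding factor decreases by at
most $h$, and the product of the other factors is at most $1$. So $P$ decreases
by at most $h$. By the min-max principle, $\kappa_i(A)\ge\kappa_i(B)$ for all $i$.
Increasing the coordinates one at a time, we obtain
$$P(\kappa(A))\ge P(\kappa(B))-(\tr\mathcal K_A-\tr\mathcal K_B).$$
Together with \eqref{trace}, this is \eqref{key}. If $A\not\equiv0$ on $[0,t]$, then
$\kappa_2(A)>0$, and so $(1-\kappa_1)(1-\kappa_2)_+>1-\kappa_1-\kappa_2$. This gives
the strict inequality for $B=0$.
\end{proof}

Paths will be piecewise smooth, with the $H^1$ topology. We write $c\sigma$ for
$c$ followed by $\sigma$, and $\sigma^{-1}$ for the reversed path. For $w\in T_pM$
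let $c_w(s)=\exp_p(sw)$, $0\le s\le1$.

\begin{definition}
For paths $c,c'$ from $p$ to $q$, we write $c\sim_\lambda c'$ if they are homotopic
with fixed ends through paths of length less than $\lambda$. The equivalence
classes are called \emph{$\lambda$-classes}.
\end{definition}

If $c\sim_\lambda c'$ and $\sigma$ has length at most $\delta$, then
$c\sigma\sim_{\lambda+\delta}c'\sigma$. Also $c\sigma\sigma^{-1}\sim_\lambda c$ when the
left side has length less than $\lambda$. Approximation by broken geodesics of
constant speed \cite[\S16]{Milnor} identifies the $\lambda$-classes with the
components of the set $\{\int_0^1|\dot c|^2<\lambda^2\}$ in the path space
$\Omega(p,q)$. It also shows that every nonempty union of $\lambda$-classes contains
a shortest path. Such a path is a geodesic of index zero.

Call $q$ \emph{regular} if it is a regular value of $\exp_p$. Almost every point
is regular. Let $N_j(q,T)$ be the number of geodesics from $p$ to $q$ of index $j$
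and length greater than $T$.

\begin{lemma}\label{morse}
Let $M$ be simply connected and $p,q\in M$.\\
$(i)$ If $q$ is regular, a $\lambda$-class containing $m$ geodesics of index zero
contains at least $m-1$ geodesics of index one.\\
$(ii)$ If $q$ is regular, then $N_0(q,T)-N_1(q,T)\le1$. This difference is at most
$0$ if $d(p,q)\le T$ or if $\pi_2(M)\ne0$.\\
$(iii)$ If $\lambda>\pi$, there is only one $\lambda$-class of paths from $p$ to $q$.
\end{lemma}

\begin{proof}
Let $q$ be regular. By Morse theory \cite[\S17]{Milnor}, the connected space
$\Omega(p,q)$ has the homotopy type of a CW complex with one $j$-cell for each
geodesic of index $j$, and the sublevel sets correspond to subcomplexes. A
geodesic of length greater than $\pi$ has index at least $n-1\ge2$. So the
$1$-skeleton is a finite connected graph $\Gamma$, whose cells correspond to
geodesics of length at most $\pi$.

A connected graph with $m$ vertices has at least $m-1$ edges. This gives (i).
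If $d(p,q)\le T$, collapse to a point the nonempty subgraph of $\Gamma$ given by
the lengths at most $T$. The result is connected and has $N_0(q,T)+1$ vertices
and $N_1(q,T)$ edges, so $N_0\le N_1$. If $d(p,q)>T$, then $N_0-N_1=\chi(\Gamma)\le1$.
Equality means that $\Gamma$ is a tree, and then $\pi_2(M)=\pi_1(\Omega(p,q))=0$.
This proves (ii).

For regular $q$, (iii) holds because the subcomplex in question contains
$\Gamma$. In general, let $c,c'$ have length less than $\lambda-2\eta$, where
$\eta>0$ and $\lambda-\eta>\pi$. Choose a path $\sigma$ of length less than $\eta$ from
$q$ to a regular point. Then $c\sigma\sim_{\lambda-\eta}c'\sigma$, and appending
$\sigma^{-1}$ gives $c\sim_\lambda c'$.
\end{proof}

Finally we recall two integral formulas. For a measurable set
$E\subset U_pM\times(0,\pi)$, the area formula reads
\begin{equation}\label{area}
\int_E|\det J_v(t)|\,dt\,dv=\int_M\#\{(v,t)\in E:\gamma_v(t)=q\}\,dq.
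\end{equation}
For a continuous function $f$ on $UM$ and every $s$, Liouville's theorem gives
\begin{equation}\label{liouville}
\fint_{UM}f(\dot\gamma_v(s))\,dv=\fint_{UM}f.
\end{equation}

\section{Manifolds with pinched mean scalar curvature}
Theorems~\ref{scalar} and \ref{volume} are the cases $T=\pi/2$ and $T=0$ of one
inequality. We first prove a lemma.

\begin{lemma}\label{outside}
Let $M$ be simply connected, $p\in M$ and $0\le T<\pi$. Then
$$\int_{U_pM}\int_T^\pi D_v(t)\,dt\,dv\le\vol\{q:d(p,q)>T\}.$$
If $\pi_2(M)\ne0$, the left side is at most $0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{det}, $D_v(t)$ equals $|\det J_v(t)|$ when the index is zero and
$-|\det J_v(t)|$ when it is one. These indices do not occur for $t>\pi$, and the
ends of the geodesics of length $\pi$ form a null set. By \eqref{area} the left
side is therefore $\int_M(N_0(q,T)-N_1(q,T))\,dq$. Now apply Lemma~\ref{morse}(ii).
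\end{proof}

\begin{theorem}\label{general}
Let $M^n$ be a compact simply connected Riemannian manifold with $K\ge1$, and put
$a=\overline R_0-1$. For $0\le T<\pi$,
\begin{equation}\label{reverse}
\frac1{\omega_{n-1}}\fint_M\vol\{q:d(p,q)>T\}\,dp\ge
\Big(1-\frac{na}2\Big)\int_T^\pi\sin^{n-1}t\,dt-\frac a2\,T\sin^{n-1}T.
\end{equation}
The inequality is strict unless $K\equiv1$.
\end{theorem}

\begin{proof}
We have $\tr A_v(s)=Ric(\dot\gamma_v(s))-(n-1)$. By \eqref{liouville}, its mean
value over $UM$ is $(n-1)a$ for every $s$. Moreover,
\begin{equation}\label{sine}
\int_0^t\sin s\,\sin(t-s)\,ds=\frac12(\sin t-t\cos t)\le\frac\pi2.
\end{equation}
Taking $B=0$ in \eqref{key} and averaging, we get
\begin{equation}\label{mean}
\fint_{UM}D_v(t)\,dv\ge\sin^{n-1}t-\frac{(n-1)a}2\sin^{n-2}t\,(\sin t-t\cos t),
\end{equation}
with strict inequality for all $t\in(0,\pi)$ unless $K\equiv1$. An integration by
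parts shows that
$$(n-1)\int_T^\pi\sin^{n-2}t\,(\sin t-t\cos t)\,dt
=n\int_T^\pi\sin^{n-1}t\,dt+T\sin^{n-1}T.$$
Hence the integral over $[T,\pi]$ of the right side of \eqref{mean} is the right
side of \eqref{reverse}. The assertion follows from Lemma~\ref{outside}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{scalar}]
We may assume that $K\not\equiv1$. Since $nw_nw_{n-1}=\pi/2$, the right side of
\eqref{reverse} at $T=\pi/2$ is
$$w_{n-1}\Big(1-\frac{na}2(1+w_n)\Big)\ge0.$$
The inequality is strict, so $\diam M>\pi/2$. Now apply Theorem~\ref{B}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{volume}]
The volume estimate and its equality case are Theorem~\ref{general} with $T=0$.
Suppose that $\pi_2(M)\ne0$. Then $K\not\equiv1$, and \eqref{mean} together with the
last assertion of Lemma~\ref{outside} gives $1-na/2<0$. Thus
$\overline R_0>1+2/n$.
\end{proof}

\begin{example}\label{spindle}
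Fix $\alpha<1$ close to $1$, and consider $dr^2+\alpha^2\sin^2r\,g_{S^{n-1}}$,
$0<r<\pi$. Round off the two tips at a scale $\tau$, keeping $f''\le-f$ for the
warping function $f$. The resulting metrics have $K\ge1$, and their curvature is
of order $(1-\alpha^2)/r^2$ for $\tau\ll r\ll1$. They satisfy the hypotheses of
Theorems~\ref{scalar}--\ref{ricci} for all small $\tau$. As $\tau\to0$, the
injectivity radius tends to zero and $\int K_{\max}^{n/2}$ tends to infinity.
\end{example}

\section{Sphere theorems under $L^1$ upper bounds}
In this section and the next, $M$ is simply connected and $k\in[1,2)$ is fixed.
We put
$$\delta=\frac1{10}\Big(\frac\pi k-\frac\pi2\Big),\qquad\rho=\frac\pi2+2\delta,\qquad
L=\rho+6\delta=\frac\pi k-2\delta,\qquad s_k(t)=\frac{\sin kt}k.$$
Denote by $S_+$ the positive part of a symmetric matrix $S$, and set
$$e(v)=\int_0^\pi\tr\big(R_v(s)-k^2I\big)_+ds,\qquad\bar e(p)=\fint_{U_pM}e,$$
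$$\mathcal E(M)=\fint_{UM}\tr\big(R_v(0)-k^2I\big)_+.$$
By \eqref{liouville},
\begin{equation}\label{excess}
\fint_M\bar e=\pi\mathcal E(M)\le\pi(n-1)\fint_M(K_{\max}-k^2)_+.
\end{equation}

Klingenberg's argument lifts a homotopy through $\exp_p$. Here $\exp_p$ may have
critical points arbitrarily close to the origin, so we use the following vectors
instead.

\begin{definition}
A vector $u\in T_pM$ with $0<|u|<L$ is \emph{good} if $\exp_pu$ is regular, $c_u$
has index zero, and no other geodesic of index zero lies in the $L$-class of
$c_u$. The remaining vectors of norm less than $L$ are \emph{bad}.
\end{definition}

\begin{lemma}\label{bad}
The bad vectors in $T_pM$ have Lebesgue measure at most
$3\pi(\pi/\delta)^{n-1}\omega_{n-1}\bar e(p)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{det} with $B=A_v-(R_v-k^2I)_+$. Since $I+B\le k^2I$, Rauch's
comparison theorem gives $D_B(t)\ge s_k(t)^{n-1}$ for $t<\pi/k$. Hence
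\begin{equation}\label{lower}
D_v(t)\ge s_k(t)^{n-1}-e(v),\qquad0<t<L.
\end{equation}
In particular, $|\det J_v(t)|\le e(v)$ if $\iota_v(t)=1$.

Let $E\subset U_pM\times(0,L)$ be the set of $(v,t)$ with $tv$ bad. Let $E_0$ be the
part of $E$ where the index is zero, and $E_1$ the part of $U_pM\times(0,L)$ where
it is one. If $m\ge2$, then $m\le2(m-1)$. So by Lemma~\ref{morse}(i), every regular
point has at most twice as many preimages in $E_0$ as in $E_1$. From \eqref{area}
and \eqref{lower} we obtain
\begin{align*}
\int_Es_k^{n-1}\,dt\,dv&\le L\int_{U_pM}e+\int_{E_0}|\det J_v|\,dt\,dv\\
&\le L\int_{U_pM}e+2\int_{E_1}|\det J_v|\,dt\,dv\le3L\int_{U_pM}e.
\end{align*}
Finally, $L<\pi$ and $t/s_k(t)\le\pi/\sin(2k\delta)\le\pi/\delta$ on $(0,L)$.
\end{proof}

The next lemma is Toponogov's hinge comparison with control of the homotopy
class. It is proved by the usual second variation argument.

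\begin{lemma}\label{hinge}
Let $c_w$ be a shortest path in its $\lambda$-class, and let $u\in T_pM$ satisfy
$|u|+|u-w|<\lambda$. Then there is a path $\sigma$ from $\exp_pu$ to $\exp_pw$, of
length at most $|u-w|$, such that $c_u\sigma\sim_\lambda c_w$.
\end{lemma}

\begin{proof}
For $s\in[0,1]$ let $\mathcal C_s$ be the set of paths $\sigma$ from $c_u(s)$ to
$\exp_pw$ with $c_u|_{[0,s]}\sigma\sim_\lambda c_w$. Let $S$ be the set of $s$ for
which $\mathcal C_s\ne\emptyset$. For $s\in S$, the set $\mathcal C_s$ is a union of
$(\lambda-s|u|)$-classes, so it contains a shortest path. Denote its length by
$f(s)$. By assumption $f(0)=|w|$.

If we go along $c_u$ from $c_u(s')$ to $c_u(s)$ and then follow this shortest
path, we get an element of $\mathcal C_{s'}$ whenever $s'\le s$, and also whenever
\begin{equation}\label{step}
s'>s,\qquad s|u|+f(s)+2(s'-s)|u|<\lambda.
\end{equation}
Hence $S$ is a relatively open interval containing $0$, the function $s|u|+f(s)$
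is nondecreasing, and $f$ is locally Lipschitz on $S$.

Let $\sigma:[0,1]\to M$ be a shortest geodesic in $\mathcal C_s$, and let $V$ be the
parallel field along it with $V(0)=\dot c_u(s)$. For small $|\theta|$ with
$s+\theta\in[0,1]$, the path $r\mapsto\exp_{\sigma(r)}(\theta(1-r)V(r))$ belongs to
$\mathcal C_{s+\theta}$. Its energy $h(\theta)$ therefore satisfies
$h(\theta)\ge f(s+\theta)^2$, with equality at $\theta=0$. Since $K\ge0$, the variation
formulas give
$$h'(0)=-2\langle\dot c_u(s),\dot\sigma(0)\rangle,\qquad h''(0)\le2|u|^2.$$
It follows that $f(s)^2-s^2|u|^2$ is concave on $S$. At $s=0$ we may take
$\sigma=c_w$, so the right derivative there is at most $-2\langle u,w\rangle$. Thus
$f(s)\le|su-w|$ on $S$. In particular, $s|u|+f(s)\le|u|+|u-w|<\lambda$. So
\eqref{step} allows steps of a fixed size, and $1\in S$. This proves the lemma.
\end{proof}

\begin{lemma}\label{long}
If $\bar e(p)<\delta^{2n-1}/(3n\pi^n)$, then $c_u$ is a minimal geodesic for every
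good $u\in T_pM$ with $|u|<\rho$. Moreover, there is such a vector with $|u|>\pi/2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{bad}, the bad vectors have measure less than
$\omega_{n-1}\delta^n/n$, the volume of a Euclidean $\delta$-ball. So for every $w$ with
$|w|<\rho$ there is a good $u$ with $|u-w|<\delta$. Taking $|w|=\pi/2+\delta$ gives the
second assertion. For the first, let $c,c'$ be paths of length less than $\rho$
from $p$ to a common point $q$. We show in two steps that $c\sim_Lc'$.

\medskip\noindent\emph{Step 1. If $c\sim_{\rho+5\delta}c'$, then
$c\sim_{\rho+4\delta}c'$.}

Let $c_w$ be a shortest path in the $(\rho+2\delta)$-class of $c$. Then $|w|<\rho$.
Choose a good $u$ with $|u-w|<\delta$. Lemma~\ref{hinge} gives a path $\sigma$ of
length less than $\delta$ with $c_u\sigma\sim_{\rho+2\delta}c$. Hence
$$c\sigma^{-1}\sim_{\rho+3\delta}c_u.$$
Since $L=\rho+6\delta$, the assumption now gives $c'\sigma^{-1}\sim_Lc_u$. A shortest
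path in the $(\rho+\delta)$-class of $c'\sigma^{-1}$ is thus a geodesic of index zero
in the $L$-class of $c_u$. As $u$ is good, it equals $c_u$. Therefore
$c'\sigma^{-1}\sim_{\rho+3\delta}c\sigma^{-1}$, and appending $\sigma$ proves Step 1.

\medskip\noindent\emph{Step 2. We always have $c\sim_{\rho+4\delta}c'$.}

Since $2\rho>\pi$, Lemma~\ref{morse}(iii) gives a family of loops
$\beta_\theta:[0,1]\to M$ at $p$, $0\le\theta\le1$, all of length less than $2\rho$,
with $\beta_0=c\,(c')^{-1}$ and $\beta_1$ constant. For $z=(\theta,\tau)\in[0,1]^2$ put
$$\beta_z^+=\beta_\theta|_{[0,\tau]},\qquad\beta_z^-=(\beta_\theta|_{[\tau,1]})^{-1},\qquad
q_z=\beta_\theta(\tau).$$
Let $W$ be the set of $z$ for which both $\beta_z^\pm$ have length less than $\rho$.
It is open in $[0,1]^2$, and its slice at each $\theta$ is a nonempty interval.
So $W$ is connected. Let
$W_0=\{z\in W:\beta_z^+\sim_{\rho+4\delta}\beta_z^-\}$. It contains the points with
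$\theta=1$.

Every point of $W$ has a convex neighborhood $O\subset W$ on which the points $q_z$
are closer to each other than both $\delta$ and the injectivity radius of $M$. Let
$z\in O\cap W_0$ and $z'\in O$. For $\zeta\in O$ let $\sigma_\zeta$ be the minimal
geodesic from $q_\zeta$ to $q_{z'}$. Moving $\zeta$ from $z$ to $z'$ in the family
$\beta_\zeta^\pm\sigma_\zeta$ shows that
$\beta_z^\pm\sigma_z\sim_{\rho+\delta}\beta_{z'}^\pm$. Hence
$\beta_{z'}^+\sim_{\rho+5\delta}\beta_{z'}^-$, and $z'\in W_0$ by Step 1. Thus $W_0$ is
open and closed in $W$, and $W_0=W$. Taking $\theta=0$ proves Step 2.

\medskip
Now let $u$ be good with $|u|<\rho$. A minimal geodesic from $p$ to $\exp_pu$ has
index zero, and it lies in the $L$-class of $c_u$ by Step 2. So it equals $c_u$.
\end{proof}

By \eqref{excess}, some point $p$ satisfies $\bar e(p)\le\pi\mathcal E(M)$.
Lemma~\ref{long} and Theorem~\ref{B} therefore give the topological part of
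Theorem~\ref{quarter} with an explicit constant.

\begin{theorem}\label{top}
Let $M^n$ be a compact simply connected Riemannian manifold with $K\ge1$. If
$$\mathcal E(M)<\frac{\delta^{2n-1}}{3n\pi^{n+1}},$$
then $\diam M>\pi/2$, and $M$ is homeomorphic to $S^n$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{ricci}]
Put $k=\sqrt{1+b}$ and $\varepsilon=\fint_{UM}(\tr A_v(0)-b)_+$. For nonnegative
numbers $a_i$ we have $\sum(a_i-b)_+\le(\sum a_i-b)_+$, so
$\mathcal E(M)\le\varepsilon$. Theorem~\ref{top} thus covers any finite set of
dimensions. It remains to find one constant that works for all large $n$.

Let $B=bA_v/\max\{b,\tr A_v\}$. Then $0\le B\le A_v$ and $\tr B\le b$. In particular
$I+B\le k^2I$, so $J_B$ is invertible on $(0,\pi/k)$. On this interval
$Y=\cot t\,I-J_B'J_B^{-1}$ is symmetric, and it is nonnegative by Riccati
comparison. It satisfies $Y'=B-2\cot t\,Y+Y^2$. Hence $y=\tr Y$ satisfies
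$$y'\le b-2y\cot t+y^2.$$
The function $h=\det J_B/\sin^{n-2}t$ has $h'/h=\cot t-y$, so this inequality says
that $h''+k^2h\ge0$. As $h(0)=0$ and $h'(0)=1$, we get
$$D_B(t)\ge\sin^{n-2}t\;s_k(t),\qquad0<t<\pi/k.$$
Suppose that $\varepsilon\le s_k(L)/\pi$. The function $s_k$ decreases on $[\pi/2,L]$.
By \eqref{key}, \eqref{liouville} and \eqref{sine},
$$\fint_{UM}D_v(t)\,dv\ge\frac12s_k(L)\sin^{n-2}t,\qquad\frac\pi2\le t\le L.$$
The mean value of $\tr A_v$ is at most $b+\varepsilon<4$. So \eqref{key} with $B=0$
gives $\fint_{UM}D_v(t)\,dv\ge-2\pi\sin^{n-2}t$ for $L\le t<\pi$. Therefore
$$\int_{\pi/2}^\pi\fint_{UM}D_v(t)\,dv\,dt\ge
\frac12s_k(L)\int_{\pi/2}^L\sin^{n-2}t\,dt-\pi^2\sin^{n-2}L.$$
The number $L\in(\pi/2,\pi)$ depends only on $b$. The first term on the right has
order $n^{-1/2}$ and the second decays exponentially, so the difference is
positive for $n\ge n_0(b)$. Then $\diam M>\pi/2$ by Lemma~\ref{outside}, and
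Theorem~\ref{B} applies.
\end{proof}

Theorem~\ref{ricci} lets us approach Yau's constant in every dimension under an
integral condition on the trace-free Ricci tensor $Ric_0$. Yau's condition with
$K_{\min}=1$ already gives $|Ric_0|\le3n$, which has the same order in $n$ as the
condition below.

\begin{corollary}
Let $b\in(0,3)$, and let $M^n$ be compact and simply connected with $K\ge1$ and
$R_0\le1+\frac b{n-1}$. If $\fint_M|Ric_0|<\varepsilon(b)\,n$, then $M$ is
homeomorphic to $S^n$.
\end{corollary}

\begin{proof}
We have $Ric(v)-(n-1)-b\le Ric_0(v,v)$. On $U_xM$ the function $Ric_0(v,v)$ has
mean zero and mean square $2|Ric_0|^2/(n(n+2))$. So its positive part has mean at
most $|Ric_0|/n$, and Theorem~\ref{ricci} applies.
\end{proof}

\section{The differentiable sphere theorem}
We prove Theorem~\ref{quarter} by showing that the $L^1$ upper bound becomes a
true upper curvature bound in a limit. The following known results will be used.

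\begin{theorem}\label{tools}
$(i)$ \textup{(Perelman; see \cite{Ka}.)} If compact $n$-manifolds $M_i$ with
$K\ge1$ and volume bounded away from zero converge to $X$ in the Gromov--Hausdorff
sense, then $X$ is homeomorphic to $M_i$ for large $i$.\\
$(ii)$ \textup{(Nikolaev \cite{Ni}; see also \cite{BN}.)} Let $X$ be a compact
length space with locally extendible geodesics, and with curvature at least $1$
and at most $\Lambda$ in the sense of Alexandrov. Then $X$ is a smooth manifold,
and its metric is a Lipschitz limit of smooth Riemannian metrics with
$1-o(1)\le K\le\Lambda+o(1)$.\\
$(iii)$ \textup{(Yamaguchi \cite{Ya}.)} There is $\eta(n)>0$ with the following
property. Let $M,N$ be compact Riemannian $n$-manifolds with $K_M\ge1$,
$|K_N|\le4$ and $\operatorname{inj}N\ge\pi/2$. If $d_{GH}(M,N)<\eta(n)$, there is a
smooth submersion $M\to N$.
\end{theorem}

Put $r=\pi/8$. For a point $p$ of a metric space let
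$$\phi_p=\frac{1-\cos(k\,d(p,\cdot))}{k^2}.$$
The inequality $(\phi_p\circ c)''+k^2\phi_p\circ c\ge1$, for all points $p$ and all
unit speed shortest paths $c$ near $p$, is the differential form of the
point-to-side comparison that defines curvature at most $k^2$. We first prove it
up to a small measure.

\begin{lemma}\label{hessian}
Let $M_i^n$ be compact and simply connected with $K\ge1$, and let $p_i\in M_i$
satisfy $\bar e(p_i)\to0$. For large $i$ there are nonnegative measures $\nu_i$ on
$B(p_i,r)$, with total mass tending to zero, such that
\begin{equation}\label{hess}
\nabla^2\phi_{p_i}+(k^2\phi_{p_i}-1)g\ge-\nu_i\,g
\end{equation}
on $B(p_i,r)$ in the sense of distributions.
\end{lemma}

\begin{proof}
We omit the index $i$, and write $\phi=\phi_p$ and $d=d(p,\cdot)$. Put
$\eta=\bar e(p)^{1/2}<1$. Let $\mathcal G$ be the set of $v\in U_pM$ such that
$e(v)\le\eta$ and $\gamma_v$ is minimal on $[0,\pi/2]$. If $\gamma_v$ is not minimal
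there, then $tv$ is bad for all $t\in(\pi/2,\rho)$ by Lemma~\ref{long}. So
Lemma~\ref{bad} and Markov's inequality show that the measure of
$U_pM\setminus\mathcal G$ tends to zero. Let
$$G=\{\gamma_v(t):v\in\mathcal G,\ 0<t<2r\}.$$
This set does not meet the cut locus of $p$. Since $\det J_v\le1$ along minimal
geodesics, $\vol(B(p,2r)\setminus G)\to0$.

We first work on $G\cap B(p,r)$. Let $v\in\mathcal G$ and $t<r$. Let $X$ be a normal
Jacobi field along $\gamma_v$ with $X(0)=0$ and $|X(t)|=1$, and put
$I_k=\int_0^t(|X'|^2-k^2|X|^2)$. Then $I_k\ge k\cot kt$. Since $kt<\pi/4$,
Wirtinger's inequality gives $I_k\ge\frac34\int_0^t|X'|^2$. Hence
$\sup|X|^2\le t\int_0^t|X'|^2\le I_k$, and
$$\nabla^2d\,(X(t),X(t))\ge I_k-e(v)\sup|X|^2\ge(1-\eta)k\cot kt.$$
Since $1-k^2\phi=\cos kd$, we conclude that
\begin{equation}\label{onG}
\nabla^2\phi+(k^2\phi-1)g\ge-\eta\,g\qquad\text{on }G\cap B(p,r).
\end{equation}

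On all of $B(p,2r)$, the Hessian comparison theorem for $K\ge0$ gives
$\nabla^2\phi\le g$ in the barrier sense. So $\mu=g-\nabla^2\phi$ is a nonnegative
tensor-valued measure, with trace $m=n-\Delta\phi$, and
\begin{equation}\label{offG}
\nabla^2\phi+(k^2\phi-1)g\ge-\mu\ge-m\,g.
\end{equation}
Let $\chi$ be a smooth nonincreasing function of $d$, equal to $1$ for $d\le r$ and
to $0$ for $d\ge3r/2$. Then
$$\int_{B(p,2r)}\chi\,dm=\int_{B(p,2r)}(n\chi+\chi'\phi')\,dV,$$
where primes denote derivatives in $d$. The same identity holds with both
integrals taken over $G$. Indeed, along $\gamma_v$, $v\in\mathcal G$, we have
$\Delta\phi\,\det J_v=(\phi'\det J_v)'$, and we may integrate by parts on each ray.
Subtracting the two identities and using $\chi'\phi'\le0$, we find
$$m(B(p,r)\setminus G)\le n\vol(B(p,2r)\setminus G)\to0.$$
By \eqref{onG} and \eqref{offG}, we may take $\nu=\eta\,dV+m|_{B(p,r)\setminus G}$.
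\end{proof}

\begin{lemma}\label{limit}
Let $M_i^n$ be compact and simply connected with $K\ge1$ and $\mathcal E(M_i)\to0$.
Then $\vol(M_i)$ is bounded away from zero, and every Gromov--Hausdorff limit $X$
of a subsequence has curvature at most $k^2$ in the sense of Alexandrov.
\end{lemma}

\begin{proof}
By \eqref{excess} there are points $p_i$ with $\bar e(p_i)\to0$. The proof of
Lemma~\ref{long} shows that $\exp_{p_i}$ is injective on the good vectors of norm
less than $\rho$. Together with Lemma~\ref{bad} and \eqref{lower}, this gives
$$\liminf\vol(M_i)\ge\omega_{n-1}\int_0^\rho s_k^{n-1}\,dt>0.$$
By the Bishop--Gromov inequality, the balls of any fixed radius in $M_i$ have
volume bounded away from zero. Assume that $M_i\to X$. By \eqref{excess} and a
diagonal argument, every $p\in X$ is a limit of points $p_i$ with $\bar e(p_i)\to0$.
Fix $p$ and such a sequence.

Let $\ell<r/2$, and let $\psi\ge0$ be smooth with compact support in $(0,\ell)$. For a
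unit vector $v$ based in $B(p_i,r/2)$ put
$$Q_i(v)=\int_0^\ell\big[(\psi''+k^2\psi)\,\phi_{p_i}(\gamma_v(s))-\psi\big]\,ds.$$
Let $\vartheta$ be a smooth function on $UM_i$, compactly supported over $B(p_i,r/2)$,
with $0\le\vartheta\le1$. Set $\Theta(v)=\int_0^\ell\psi(s)\vartheta(\dot\gamma_v(-s))\,ds$.
Then $\Theta$ is smooth, is compactly supported over $B(p_i,r)$, and satisfies
$0\le\Theta\le\int\psi$. Let $Z$ be the geodesic vector field. Liouville's theorem
gives
$$\int_{UM_i}\vartheta\,Q_i=\int_{UM_i}\big[(Z^2\Theta+k^2\Theta)\phi_{p_i}-\Theta\big].$$
Since $Z$ is divergence free and $Z^2\phi=\nabla^2\phi(v,v)$, this is the pairing of
the left side of \eqref{hess} with the nonnegative tensor field
$x\mapsto\int_{U_xM_i}\Theta(v)\,v\otimes v\,dv$. So it is at least
$-\omega_{n-1}\nu_i(B(p_i,r))\int\psi$. As $\vartheta$ is arbitrary, we obtain
\begin{equation}\label{negative}
\int(-Q_i)_+\,dv\to0,
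\end{equation}
where the integral is over the unit vectors based in $B(p_i,r/2)$.

Let $c:[0,\ell]\to B(p,r/2)\subset X$ be a unit speed shortest path, and suppose
first that it is the only shortest path between its ends $x$ and $y$. Choose
$x_i\to x$, $y_i\to y$ and a small $\tau>0$. By \eqref{area}, the initial unit vectors
of the minimal geodesics from $B(x_i,\tau)$ to $B(y_i,\tau)$ form a set of Liouville
measure at least
$$\frac1\pi\vol B(x_i,\tau)\vol B(y_i,\tau),$$
which is bounded away from zero. By \eqref{negative}, this set contains vectors
$v_i$ with $\liminf Q_i(v_i)\ge0$. Letting $\tau\to0$ slowly as $i\to\infty$, we may
assume that $\gamma_{v_i}|_{[0,\ell]}$ converges to $c$. Hence
$$\int_0^\ell\big[(\psi''+k^2\psi)\,\phi_p\circ c-\psi\big]\,ds\ge0.$$
Thus $(\phi_p\circ c)''+k^2\phi_p\circ c\ge1$ in the sense of distributions.

Since $X$ has curvature at least $1$, its geodesics do not branch. So every
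proper subarc of a shortest path is the only shortest path between its ends. The
differential inequality therefore holds along all shortest paths in $B(p,r/2)$.
As $p$ is arbitrary, $X$ has curvature at most $k^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quarter}]
Put $k=\sqrt\Lambda$. If the theorem fails, then by \eqref{excess} there are compact
simply connected manifolds $M_i^n$ with $K\ge1$ and $\mathcal E(M_i)\to0$, none of
which is diffeomorphic to $S^n$. By Gromov's compactness theorem we may assume
that $M_i\to X$. By Lemma~\ref{limit}, the curvature of $X$ lies between $1$ and
$\Lambda$. By Theorem~\ref{tools}(i), $X$ is a simply connected closed topological
$n$-manifold. In a topological manifold with an upper curvature bound, geodesics
are locally extendible \cite[Proposition II.5.12]{BH}.

Theorem~\ref{tools}(ii) now gives smooth metrics $g_j$ on $X$ that converge to its
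metric. Since $\Lambda<4$, they are strictly quarter-pinched and have $0<K<4$ for
large $j$. So the smooth manifold $X$ is diffeomorphic to $S^n$ by Theorem~\ref{A},
and $\operatorname{inj}(X,g_j)\ge\pi/2$ by Klingenberg's estimate \cite{Kl}. For
large $i$ and $j$, Theorem~\ref{tools}(iii) gives a submersion $M_i\to(X,g_j)$. The
dimensions are equal and $X$ is simply connected, so this map is a
diffeomorphism. This contradiction proves the theorem.
\end{proof}

\end{document}
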